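\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\Fnm}{\mathcal{F}_{n,m}}
\newcommand{\Gnm}{\mathcal{G}_{n,m}}
\newcommand{\SAT}{\text{\normalfont\scshape Sat}}

\title{A short proof of an upper bound for 3-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of D\'{\i}az, Kirousis, Mitsche and P\'erez-Gim\'enez that a random $3$-CNF formula with $n$ variables and $\lfloor 4.4898\,n\rfloor$ clauses is asymptotically almost surely unsatisfiable. Exchanging three random clauses for one random literal lowers the probability of satisfiability by a factor of at most $1.37$. Repeated exchanges leave a conjunction of literals, which is handled by direct counting. No computer is needed. With more decimal places, the same proof gives the bound $4.4$.
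\end{abstract}

\section{Introduction}

How many random clauses does it take to make a Boolean formula unsatisfiable? For $3$-CNF formulas, experiments show an abrupt change when the \emph{density}, the number of clauses per variable, passes a critical value. The cavity method of statistical physics places that value near $4.267$~\cite{MMZ}. Friedgut~\cite{Friedgut} proved that the change is sharp, and Carenini~\cite{Carenini} recently proved that its location converges (see also~\cite{OpenAI}).

For a long time, upper bounds on the critical density came from the first moment method. Counting all satisfying assignments gives $5.191$~\cite{FP}. Counting only the locally maximal ones does better~\cite{DB,KKKS}, and by also restricting attention to formulas with typical degrees, Dubois, Boufkhad and Mandler~\cite{DBM} reached $4.506$. D\'{\i}az, Kirousis, Mitsche and P\'erez-Gim\'enez~\cite{DKMP} then obtained $4.4898$. They follow the elimination of pure literals by differential equations, control the types of the remaining clauses, and maximize a function of several thousand variables. Their last step is numerical, and relies on the uniqueness of a solution found by computer.

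A second approach is the interpolation method of Franz and Leone~\cite{FL} and Panchenko and Talagrand~\cite{PT}, in which clauses are gradually traded for constraints on single variables. Building on a version due to Achlioptas and Menchaca-M\'endez~\cite{AM}, Vorobyev~\cite{Vorobyev} recently proved the bound $4.268$. Achlioptas and Vorobyev~\cite{AV} then showed that the cavity prediction itself is an upper bound. The argument of~\cite{Vorobyev} is the simplest earlier one we know that implies the theorem of~\cite{DKMP}. It averages a function of the least number of violated clauses over auxiliary coin tosses, expands the logarithm of this average using replicas, and passes through Poisson clause counts. It ends with a machine-certified estimate of a $128$-term series and a concentration argument.

In this paper we give a much shorter proof of the theorem of~\cite{DKMP}; we do not reach the constants of~\cite{Vorobyev,AV}. We work directly with the probability of satisfiability, and trade three clauses at a time for one ordinary unit clause. The price of each trade is the maximum of a function of one variable, found by solving a quadratic equation. No degree sequences, replicas, Poisson counts or concentration inequalities are needed, and the only outside result used is Stirling's formula.

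Several of the ideas come from earlier work. Trading clauses for one-variable constraints is the idea of~\cite{FL,PT,AM}. Bayati, Gamarnik and Tetali~\cite{BGT} interpolate the probability of satisfiability itself, by means of frozen variables, in order to compare systems of different sizes. One short clause is compared with several longer ones in recent proofs that thresholds exist (see~\cite{OpenAI,Zakharov}). Finally, we were guided by a non-rigorous calculation of Franz, Leone, Ricci-Tersenghi and Zecchina~\cite{FLRZ}, in which treating all variables alike already gives the value $4.396$. Our contribution is the exchange inequality of Lemma~\ref{lem:exchange}, and the observation that it suffices for the theorem.

Let $\Fnm$ be the uniform probability space of $3$-CNF formulas on $n$ variables that have $m$ distinct clauses, each on three distinct variables. All asymptotics are for $n\to\infty$.

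\begin{thm}\label{thm:main}
Fix $\gamma\ge 4.4898$ and let $m=\lfloor\gamma n\rfloor$. A formula drawn from $\Fnm$ is satisfiable with probability $O(e^{-n/1000})$. In particular, it is asymptotically almost surely unsatisfiable.
\end{thm}

\section{Background and technical highlights}

A \emph{random literal} is a uniform choice among the $2n$ literals on the $n$ variables. A \emph{random clause} is the disjunction of three independent random literals. Let $\Gnm$ be the probability space of conjunctions of $m$ independent random clauses, and let $\SAT$ be the set of satisfiable formulas.

We need three lemmata. The first two are standard, and their short proofs are in the appendix. The first allows us to work in $\Gnm$, where variables and clauses may repeat.

\begin{lem}\label{lem:model}
Fix $\gamma>0$ and let $m=\lfloor\gamma n\rfloor$. Then
\[
\pr_{\Fnm}(\SAT)\le\big(e^{4\gamma}+o(1)\big)\,\pr_{\Gnm}(\SAT).
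\]
\end{lem}

The second deals with formulas made of unit clauses only.

\begin{lem}\label{lem:units}
Let $L_1,\dots,L_k$ be independent random literals. For every $t>0$,
\[
\pr(L_1\wedge\dots\wedge L_k\in\SAT)\le\frac{k!\,(2e^t-1)^n}{(2nt)^k}.
\]
\end{lem}

The third is the main step, and is proved in Section~\ref{sec:exchange}. Define
\[
g(x)=\frac{(1-x^3)^3}{1-x},\qquad c=\max_{0\le x\le 1/2}g(x).
\]

\begin{lem}\label{lem:exchange}
Let $\phi$ be any fixed formula on the $n$ variables. Let $C_1,C_2,C_3$ be independent random clauses, and let $L$ be a random literal. Then
\[
\pr(\phi\wedge C_1\wedge C_2\wedge C_3\in\SAT)\le c\,\pr(\phi\wedge L\in\SAT).
\]
Moreover, $c<1.37$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t>0$ and $0<\beta\le\gamma/3$, and put $k=\lfloor\beta n\rfloor$. For $0\le j\le k$, let $p_j$ be the probability that a conjunction of $3(k-j)$ random clauses and $j$ random literals, all independent, is satisfiable. Since $3k\le m$ and deleting clauses preserves satisfiability, $\pr_{\Gnm}(\SAT)\le p_0$.

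For $j<k$, let $\phi$ be a conjunction of $3(k-j-1)$ random clauses and $j$ random literals, all independent. Applying Lemma~\ref{lem:exchange} to each value of $\phi$ and averaging gives $p_j\le c\,p_{j+1}$. Hence, by Lemma~\ref{lem:units},
\[
\pr_{\Gnm}(\SAT)\le p_0\le c^k p_k\le(2e^t-1)^n\,k!\left(\frac{c}{2nt}\right)^k.
\]
By Stirling's formula, $k!=O\big(\sqrt n\,(\beta n/e)^k\big)$. As $k=\beta n+O(1)$, Lemma~\ref{lem:model} now gives
\begin{equation}\label{eq:bound}
\pr_{\Fnm}(\SAT)=O(\sqrt n\,\rho^n),
\qquad\text{where}\quad
\rho=(2e^t-1)\left(\frac{c\beta}{2et}\right)^{\beta}.
\end{equation}
Take $t=1.25$ and $\beta=1.496$, which is allowed because $3\beta=4.488\le\gamma$. Then
\[
2e^t-1<5.982
\qquad\text{and}\qquad
\frac{c\beta}{2et}<\frac{1.37\cdot1.496}{2.5\cdot2.718}<0.302.
\]
Since $\ln 5.982<1.789$ and $\ln 0.302<-1.197$, we conclude that
\[
\ln\rho<1.789-1.496\cdot1.197<-0.0017.
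\]
The bound in~\eqref{eq:bound} is therefore $O(e^{-n/1000})$.
\end{proof}

\section{Proof of Lemma~\ref{lem:exchange}}\label{sec:exchange}

\subsection{Three clauses against one literal}

If $\phi$ is unsatisfiable, both probabilities are zero. Otherwise, let $S$ be the set of literals that are false in every satisfying assignment of $\phi$, and put $x=|S|/(2n)$. A literal and its negation cannot both lie in $S$, so $x\le1/2$.

The formula $\phi\wedge L$ is satisfiable exactly when $L\notin S$, which has probability $1-x$. On the other hand, $\phi\wedge C_1\wedge C_2\wedge C_3$ is unsatisfiable whenever some $C_i$ has all three of its literals in $S$. For each $i$ this happens with probability $x^3$, and the three clauses are independent. Thus
\[
\pr(\phi\wedge C_1\wedge C_2\wedge C_3\in\SAT)\le(1-x^3)^3\le c\,(1-x)=c\,\pr(\phi\wedge L\in\SAT).
\]

\subsection{Maximization of $g$}

On $[0,1/2]$ we have
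\[
\frac{g'(x)}{g(x)}=\frac1{1-x}-\frac{9x^2}{1-x^3}=\frac{1+x-8x^2}{1-x^3}.
\]
So $g$ increases up to $x_0=(1+\sqrt{33})/16$ and decreases after it. Since $0.4215<x_0<0.4216$, we have $x_0^3>0.0748$, and
\[
c=g(x_0)<\frac{0.9252^3}{0.5784}<\frac{0.792}{0.5784}<1.37.
\]
This proves the lemma.\qed

\bigskip
\begin{center}{\Large\bf Appendix}\end{center}
\appendix

\section{Proof of Lemma~\ref{lem:model}}

In $\Gnm$, let $E$ be the event that no clause repeats a variable and no two clauses have the same set of literals. Exposing the clauses one at a time, we get for large $n$
\[
\pr(E)=\prod_{j=0}^{m-1}\frac{2n(2n-2)(2n-4)-6j}{(2n)^3}\ge\left(1-\frac4n\right)^m=e^{-4\gamma}+o(1).
\]
Every formula of $\Fnm$ arises from the same number of sequences of $3m$ literals, so $\Gnm$ conditioned on $E$ is $\Fnm$. Hence $\pr_{\Fnm}(\SAT)\le\pr_{\Gnm}(\SAT)/\pr(E)$.\qed

\section{Proof of Lemma~\ref{lem:units}}

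A conjunction of literals is satisfiable exactly when no variable occurs in it with both signs. Let $N$ be the number of sequences of $k$ literals with this property, so that the probability in question is $N/(2n)^k$. To build such a sequence, choose the number $k_i$ of occurrences of the $i$th variable for each $i$, then the positions of these occurrences, and then one sign for each variable that occurs. This gives
\[
N=\sum_{k_1+\dots+k_n=k}\frac{k!}{k_1!\cdots k_n!}\,2^{|\{i\,:\,k_i>0\}|}.
\]
Thus $Nt^k/k!$ is the term of degree $k$ in the power series
\[
\left(1+2t+\frac{2t^2}{2!}+\frac{2t^3}{3!}+\cdots\right)^n=(2e^t-1)^n.
\]
All terms are nonnegative for $t>0$, so $N\le k!\,(2e^t-1)^n/t^k$.\qed

\section{The bound $4.4$}

This section is not needed for Theorem~\ref{thm:main}. The derivation of~\eqref{eq:bound} is valid for every $t>0$ and $0<\beta\le\gamma/3$. For $\gamma\ge4.4$ we may therefore take $\beta=22/15$ and $t=1.26$. From $0.42153<x_0<0.42154$ we get $c<0.9251^3/0.57846<1.36866$, and hence $c\beta/(2et)<0.293044$. Since $\ln(2e^{1.26}-1)<1.80020$ and $\ln0.293044<-1.22743$,
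\[
\ln\rho<1.80020-\frac{22}{15}\cdot1.22743<-0.00003.
\]
So for every fixed $\gamma\ge4.4$ and $m=\lfloor\gamma n\rfloor$, a formula drawn from $\Fnm$ is asymptotically almost surely unsatisfiable.

\end{document}
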